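# Nonnegative Representations of Jacobi Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Recurrence equations make it easy to compute the coefficients that express the Jacobi polynomials $P_n^{(\gamma,\delta)}$ in terms of the Jacobi polynomials $P_k^{(\alpha,\beta)}$. It is harder to say when all these coefficients are nonnegative. In 1971 Askey and Gasper answered this question in a part of the parameter space.

We answer it for all $\alpha,\beta,\gamma,\delta>-1$. In the remaining part the criterion consists of two linear inequalities and the sign of a single coefficient, whose indices are given explicitly. If the degree of this coefficient is infinite, the last condition becomes an inequality between values of the gamma function.

We also consider the dual problem of representing one family as an integral of the other against a nonnegative measure. We solve it for $\alpha\le\beta$. For $\alpha>\beta$ we find the exact slope of the boundary of the admissible region at $(\alpha,\beta)$.

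In both problems the method is to combine two structural identities, each of which transports positivity in one direction only.

## 1 Structural Formulas for Connection Coefficients

Throughout, $\alpha,\beta,\gamma,\delta>-1$, and
$$a=\alpha+1,\qquad b=\beta+1,\qquad c=\gamma+1,\qquad d=\delta+1 .$$
The Jacobi polynomials are given by (see e.g. [14], Chapter IV)
$$P_n^{(\alpha,\beta)}(x)=\frac{(a)_n}{n!}\,R_n^{a,b}(z),\qquad R_n^{a,b}(z)={}_2F_1\left(\begin{array}{c}-n,\ n+a+b-1\\ a\end{array}\middle|\,z\right),\qquad z=\frac{1-x}{2}, \tag{1}$$
and their *connection coefficients* by
$$P_n^{(\gamma,\delta)}(x)=\sum_{k=0}^n C_k(n)\,P_k^{(\alpha,\beta)}(x). \tag{2}$$
Koepf and Schmersau [12] derive recurrence equations for such coefficients. They also list closed forms, valid if $\gamma=\alpha$, if $\delta=\beta$, or if both families are Gegenbauer polynomials. For general parameters $C_k(n)$ is a ${}_3F_2$ sum, and we need formulas that display its sign.

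We put
$$r=\gamma-\alpha,\qquad s=\beta-\delta,\qquad e=r+s+b-a=\gamma-\delta-2(\alpha-\beta),\qquad S=c+d, \tag{3}$$
and
$$J_m(k)=\sum_{j=0}^m T_j,\qquad Z_m(k)=\sum_{j=0}^m(m-j)\,T_j,\qquad T_j=\binom sj\frac{(r)_{m-j}}{(m-j)!}\,(a+k)_j\,(b+k)_{m-j}. \tag{4}$$
The sequence $J_0(k),J_1(k),\dots$ will be called *column* $k$, and we write $J_m=J_m(0)$. In particular $J_0=1$ and $J_1=rb+sa$.

Adding $k$ to each of $a,b,c,d$ leaves $r,s,e$ unchanged, replaces $S$ by $S+2k$, and turns column $0$ into column $k$. Hence every statement about column $0$ yields one about column $k$.

The limit $J_m(\infty):=\lim_{k\to\infty}k^{-m}J_m(k)$ exists, and
$$\sum_{m=0}^\infty J_m(\infty)\,t^m=\frac{(1+t)^s}{(1-t)^r}. \tag{5}$$
Finally, let
$$q_m=m(m+S-1)\,e+(S-2)\,J_1,$$
$$\nu_m(k)=J_1(k)+(a-b)(S+2k+m)=(r+s+2a-2b)(a+k)-(b-a)(b-a+m-s).$$

**Theorem 1** The coefficient $C_k(n)$ is a positive multiple of $J_{n-k}(k)$, namely
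$$C_k(n)=\frac{(n+S-1)_k}{(k+a+b-1)_k\,(a+b+2k)_{n-k}}\;J_{n-k}(k). \tag{6}$$
For $m\ge1$ we have the recurrence equation with respect to $m$
$$p_m\,J_{m+1}=q_m\,J_m+(m+r-s-1)\,p_m'\,J_{m-1}, \tag{7}$$
with the positive factors
$$p_m=\frac{(m+1)(m+S-1)(2m+S-2)}{2m+S-1},\qquad p'_m=\frac{(2m+S)(m+c-1)(m+d-1)(m+a+b-1)}{2m+S-1}.$$
With respect to $k$ we have
$$J_m(k+1)=\lambda_m(k)\,J_m(k)+\frac{\nu_m(k)\,Z_m(k)}{(a+k)(b+k)(S+2k+m)}, \tag{8}$$
where
$$\lambda_m(k)=1+\frac m{a+k}\Big(1-\frac r{S+2k+m}\Big)>0.$$
If $r>0$ and $s\notin\mathbb N_0$, then as $m\to\infty$
$$\frac{J_m}{m!\,m^{a-s-2}}=\frac{m^e}{\Gamma(r)\Gamma(b)}+\frac{(-1)^m}{\Gamma(-s)\Gamma(a)}+O\big(m^{\max(e,0)-1}\big). \tag{9}$$

*Proof:* Let $E_k$ be the mean value with respect to the weight $(1-x)^{\alpha+k}(1+x)^{\beta+k}$. By the Rodrigues formula and $k$ integrations by parts, the coefficient of $P_k^{(\alpha,\beta)}$ in a polynomial $f$ is
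$$\frac{2^k}{(k+a+b-1)_k}\,E_k\big[f^{(k)}\big]. \tag{10}$$
The $k$th derivative of $P_n^{(\gamma,\delta)}$ is $2^{-k}(n+S-1)_kP_{n-k}^{(\gamma+k,\delta+k)}$. So (6) reduces to the identity $E_0[P_m^{(\gamma,\delta)}]=J_m/(a+b)_m$.

With $y=(1+x)/2$, the Rodrigues formula for $P_m^{(\gamma,\delta)}$ gives
$$\int_0^1P_m^{(\gamma,\delta)}(x)\,(1-y)^\alpha y^\beta\,dy=\frac1{m!}\int_0^1(1-y)^{\gamma+m}y^{\delta+m}\,\frac{d^m}{dy^m}\big[(1-y)^{-r}y^s\big]\,dy .$$
The boundary terms are $O(y^b)$ and $O((1-y)^a)$, and therefore vanish. The Leibniz rule and the beta integral now give the identity.

Integrating the series (1) termwise instead, we get $J_m=(c)_m(a+b)_m\,Q_m/m!$ with
$$Q_m={}_3F_2\left(\begin{array}{c}-m,\ m+S-1,\ a\\ c,\ a+b\end{array}\middle|\,1\right).$$
This is the Hahn polynomial $Q_m(x;\gamma,\delta,N)$ at $x=-a$, $N=-a-b$. Its recurrence equation ([11], (9.5.3)) is a rational identity in $x$ and $N$. Here it reads
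$$U_mQ_{m+1}=(U_m-V_m-a)\,Q_m+V_mQ_{m-1},$$
$$U_m=\frac{(m+S-1)(m+c)(m+a+b)}{(2m+S-1)(2m+S)},\qquad V_m=\frac{m(m+r-s-1)(m+d-1)}{(2m+S-2)(2m+S-1)}.$$
Since $(2m+S-2)(2m+S)(U_m-V_m-a)=q_m$, this is (7).

For (8) we may take $k=0$. Write $i=m-j$. From (4) we get
$$j(r+i)(b+i)\,T_j=(s-j+1)(a+j-1)(i+1)\,T_{j-1}.$$
Hence $\sum_jW_jT_j$ telescopes to zero, where
$$W_j=j(r+i)(b+i)-(s-j)(a+j)\,i=(S+m)\,ij+rbm-J_1\,i .$$
Moreover,
$$(S+m)(a+j)(b+i)=b\big[(a+m)(S+m)-mr\big]+\nu_m(0)\,i+W_j .$$
We multiply by $T_j$ and sum. Since $\sum_j(a+j)(b+i)T_j=ab\,J_m(1)$, the result is (8). The factor $\lambda_m(k)$ is positive because $r<S$.

The two main terms of (9) come from $T_0$ and $T_m$, by Stirling's formula. Let $h=a-s-2+\max(e,0)$. Both $(r)_j(b)_j/j!$ and $\binom sj(a)_j$ are $O(j!\,j^h)$. The other terms therefore contribute
$$O\Big(m!\,m^h\sum_{1\le j\le m/2}j^h\Big/\binom mj\Big)=O\big(m!\,m^{h-1}\big).\qquad\square$$

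## 2 Nonnegative Connection Coefficients

Four positivity problems underlie the harmonic analysis of Jacobi expansions: the linearization of products, the connection problem, and the continuous duals of both (see [2]). Gasper found the exact parameter regions for linearization [8] and for its dual [9]. The connection problem asks when
$$C_k(n)\ge0\qquad\text{for all }0\le k\le n. \tag{11}$$
It governs the comparison of positive definite functions on spheres and projective spaces [1]. For a recent use of such inequalities see [6].

Askey and Gasper [4] studied (11) by means of a recurrence equation with respect to the degree (see also [2], Lecture 7). They obtained necessary conditions from low degrees and from asymptotics, and sufficient conditions from the signs in the recurrence equation. Sufficient conditions for general orthogonal polynomials are due to Wilson [16] and Szwarc [15], among others. To our knowledge the exact region for $\delta<\beta$ has not been determined before.

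We claim no novelty for cases (a) and (b) below, for the linear conditions in (c), or for the use of (7); these belong to the work just cited. The new result is the exact criterion (c).

**Theorem 2** The inequalities (11) hold if and only if one of the following is true.

**(a)** $s\in\mathbb N_0$ and $r\ge0$.

**(b)** $s<0$, $\ r+s\ge0$, $\ rb+sa\ge0$ and $e\ge0$.

**(c)** $s>0$ is not an integer, $r>0$, $\ e\ge0$, and
$$J_{m^*}(k^*)\ge0 .$$
Here, with $M=\lceil s\rceil+1$,

- $k^*$ is the least $k\in\{0,1,2,\dots\}$ with $\nu_M(k)\ge0$,
- $m^*$ is the least $m\in\{M,M+2,M+4,\dots\}$ with $q_{m+1}\ge0$.

If no such $k$ exists, then $m^*=M$, we put $k^*=\infty$, and the last condition is $J_M(\infty)\ge0$. If no such $m$ exists, then $k^*=0$ and $e=0$, we put $m^*=\infty$, and the last condition is
$$\Gamma(r)\,\Gamma(b)\le|\Gamma(-s)|\,\Gamma(a). \tag{12}$$

*Proof:* By (6), property (11) says that all columns are nonnegative. For $m\ge1$ with $m>s-r+1$, equation (7) gives a forward and a backward rule:

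(F) if $q_m\ge0$ and $J_{m-1},J_m\ge0$, then $J_{m+1}\ge0$;

(B) if $q_m\le0$ and $J_m,J_{m+1}\ge0$, then $J_{m-1}\ge0$.

*Step 1: Necessity.* Let all columns be nonnegative. Then all $J_m(\infty)\ge0$, so the function (5) is at least $1$ on $[0,1)$. This forces $r\ge0$.

Let $s\notin\mathbb N_0$. Then some $\binom sm$ is negative, so $r>0$. Formula (9) shows that $e\ge0$, and that (12) holds if $e=0$. The inequalities $J_1(k)=rb+sa+(r+s)k\ge0$ give the rest of (b). The last condition of (c) is one of the assumed inequalities, or a limit of them, or (12). The assertions on infinite $k^*$ and $m^*$ will follow from Steps 4 and 5.

*Step 2: Case (a).* Here every term of (4) is nonnegative.

In particular, $P_n^{(\gamma,\delta)}$ is a nonnegative combination of the polynomials $P_j^{(\gamma',\delta)}$ whenever $-1<\gamma'\le\gamma$. Hence a nonnegative column $0$ stays nonnegative when $\gamma$ is increased.

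*Step 3: Case (b).* We have $J_1(k)\ge0$ for all $k$. So it suffices to show that $s<0$, $J_1\ge0$ and $e\ge0$ make column $0$ nonnegative. By Step 2 we may lower $r$ to the positive value $\max(-sa/b,\ a-b-s)$. Then $J_1=0$ or $e=0$, and (F), (B) are available for all $m\ge1$.

If $J_1=0$ or $S\ge2$, then all $q_m\ge0$, and (F) applies.

Otherwise $e=0$, $J_1>0$, and all $q_m<0$. Then $r+b=|s|+a$ and $rb>|s|a$. The strict logarithmic convexity of $\Gamma$ gives $\Gamma(r)\Gamma(b)<\Gamma(|s|)\Gamma(a)$. By (9), $J_m>0$ for large $m$, and (B) applies.

*Step 4: Case (c), the critical column.* From now on $s>0$ is not an integer, $r>0$ and $e\ge0$. Since $\binom sj>0$ for $j<M$, we have
$$J_m(k)>0\quad(m<M),\qquad Z_M(k)>0 .$$
The rules (F) and (B) are available for $m\ge M$.

If $a\ge b$, the first expression for $\nu_M(k)$ is positive, and $k^*=0$. If $a<b$, the second expression can be nonnegative only if its slope in $k$ is positive, because $M>s$. In both cases $\nu_M(k)<0$ for $k<k^*$ and $\nu_M(k)\ge0$ for $k\ge k^*$.

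By (8), the sequence
$$J_M(k)\Big/\prod_{i<k}\lambda_M(i)$$
decreases up to $k=k^*$ and is nondecreasing afterwards. Since $\lambda_M(i)=1+M/i+O(i^{-2})$, its limit is a positive multiple of $J_M(\infty)$. Therefore
$$J_M(k)\ge0\ \text{ for all }k\quad\Longleftrightarrow\quad J_M(k^*)\ge0 . \tag{13}$$

*Step 5: Case (c), the regular columns.* The sequence $q_m$ is nondecreasing. So if $q_M\ge0$, then $m^*=M$, and by (F) column $0$ is nonnegative as soon as $J_M\ge0$.

For $k\ge1$ we have $S+2k>2$, so the shifted $q_m$ are all nonnegative. Thus column $k\ge1$ is nonnegative as soon as $J_M(k)\ge0$. Together with (13) this proves the theorem if $q_M\ge0$.

We claim that
$$q_M<0\quad\Longrightarrow\quad S<2,\quad a>b,\quad s<1 . \tag{14}$$
The first conclusion holds because $J_1>0$. So let $S<2$.

If $a\le b$, then $e\ge r+s$, $\ J_1\le(r+s)b$, and $b=d+s<M+S-1$. Hence
$$(2-S)J_1<2(r+s)(M+S-1)\le M(M+S-1)\,e,$$
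so that $q_M>0$.

If $a>b$ and $s>1$, then $a>b>s>1$ and $a+r=c<2$. Hence $r<1$ and $J_1<(r+s)a<4s$. Furthermore
$$e=r+d+2s-a>2s-S>(2-S)s,\qquad M(M+S-1)>6 .$$
Again $q_M>0$, and (14) is proved.

*Step 6: Case (c), the exceptional column.* Let $q_M<0$. By (14) we have $M=2$, $k^*=0$, and $a,b,r\in(0,2)$. It suffices to show that column $0$ is nonnegative. For then $J_2\ge0$, and (13) and Step 5 take care of the other columns.

First we show that $J_m>0$ for odd $m$. We have $T_0>0$, and $T_j$ has the sign $(-1)^{j-1}$ for $j\ge1$. For $1\le j<m$,
$$\Big|\frac{T_{j+1}}{T_j}\Big|=\frac{u(j)}{v(m-j-1)},\qquad u(j)=\frac{(j-s)(j+a)}{j+1},\qquad v(i)=\frac{(i+r)(i+b)}{i+1}.$$
Both $u$ and $v$ increase, since
$$u(j+1)-u(j)=1-\frac{(1+s)(1-a)}{(j+1)(j+2)}>0,\qquad v(i+1)-v(i)=1-\frac{(1-r)(1-b)}{(i+1)(i+2)}>0 .$$
So $|T_1|,\dots,|T_m|$ is nonincreasing up to some index $j_0$ and nondecreasing afterwards. We pair each even $j\ge2$ with $j-1$ if $j\le j_0$, and with $j+1$ if $j>j_0$. As $m$ is odd, each negative term is paired with its own positive term of at least the same size. Hence $J_m\ge T_0>0$.

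Let $m^*$ be finite and $J_{m^*}\ge0$. Since $m^*$ is even, $J_{m^*-1}$ and $J_{m^*+1}$ are positive. We have $q_m\ge0$ for $m>m^*$ and $q_m<0$ for $2\le m<m^*$. So (F) gives all later entries, and (B) gives all earlier ones.

Finally let $m^*=\infty$. Then $e=0$ and all $q_m<0$. If (12) is strict, then $J_m>0$ for large $m$ by (9), and (B) applies.

If equality holds in (12), we replace $(r,a)$ by $(r+\eta,a+\eta)$ with small $\eta>0$, keeping $s$ and $b$ fixed. This preserves $e=0$ and $S<2$. It makes (12) strict, because $r<a$ and $\Gamma'/\Gamma$ is increasing. Letting $\eta\to0$ finishes the proof. $\square$

Note that if both indices are finite, the last condition in (c) is the single inequality $C_{k^*}(k^*+m^*)\ge0$. Steps 4 and 5 make it more explicit in large parts of the parameter space.

**Corollary 1** In case (c) of Theorem 2 the last condition takes the following forms.

If $\alpha=\beta$, or if $\alpha>\beta$ and one of $\gamma+\delta\ge0$, $\ \beta-\delta>1$ holds, it is
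$$\int_{-1}^1P_M^{(\gamma,\delta)}(x)\,(1-x)^\alpha(1+x)^\beta\,dx\ge0,\qquad M=\lceil\beta-\delta\rceil+1 .$$

If $\gamma-\delta\le\beta-\alpha$, it is
$$\sum_{j=0}^M\binom sj\frac{(r)_{M-j}}{(M-j)!}\ge0 .$$
For $0<s<1$ this reads $(r+s)^2\ge s-r$.

*Proof:* In the first situation $k^*=0$, and $m^*=M$ by (14). In the second, the slope $r+s+2a-2b=\gamma-\delta+\alpha-\beta$ of $\nu_M$ is not positive. Hence $a<b$ and $k^*=\infty$. $\square$

Let $\alpha=N/2-1$ with $N\ge2$. By Schoenberg's theorem [13], a polynomial in $\cos\theta$ is positive definite on the sphere $S^N$ if and only if its coefficients with respect to $P_k^{(\alpha,\alpha)}$ are nonnegative. So all $P_n^{(\gamma,\delta)}(\cos\theta)$ are positive definite on $S^N$ exactly if either $\gamma\ge\delta\ge\alpha$, or $\delta<\alpha\le\gamma$ and the one integral in Corollary 1 is nonnegative.

The gamma function cannot be avoided by testing a fixed finite set of coefficients, even when the linear conditions are imposed.

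**Corollary 2** Let $(\alpha,\beta)=(0,-\tfrac12)$ and $(\gamma,\delta)=(\tfrac12-s,-\tfrac12-s)$ with $0<s<\tfrac12$. Then (11) holds if and only if $s\le s_0$, where $s_0\approx0.2125$ is the unique solution in this interval of
$$\sqrt\pi\;s\;\Gamma(\tfrac12-s)=\Gamma(1-s).$$
As $s$ decreases to $s_0$, the least degree $n$ at which a negative coefficient occurs tends to infinity.

*Proof:* Here $e=0$ and $S<2$, so the criterion is (12). The function $s\,\Gamma(\frac12-s)/\Gamma(1-s)$ increases from $0$ to $\infty$. This gives the first statement.

Let $s=s_0$. The odd entries of column $0$ are positive by Step 6. If an even entry $J_m$ vanished, (7) would give $J_{m+2}<0$. So column $0$ is strictly positive. By (8) all $J_2(k)$ are positive, and by (7) so are the other columns. The second statement follows since each coefficient is continuous in $s$. $\square$

Theorem 2 also covers the discrete case. The linear map $z^j\mapsto(-x)_j/(-N)_j$ takes $R_n^{a,b}(z)$ to the Hahn polynomial $Q_n(x;\alpha,\beta,N)$ for $n\le N$ (compare [10]). Hence the connection coefficients between $Q_n(x;\gamma,\delta,N)$ and $Q_k(x;\alpha,\beta,N)$ are nonnegative for every $N$ exactly in the cases (a)–(c).

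## 3 Parameter Derivatives

For the dual problem we need the derivatives of $R_n=R_n^{a,b}$ with respect to the parameters. Their Jacobi expansions are given in [7] and in [12], Corollary 3. Here we write them as integral operators instead.

For a polynomial $f=\sum f_nR_n$ we define
$$\partial_af=\sum f_n\frac{\partial R_n}{\partial a},\qquad \partial_bf=\sum f_n\frac{\partial R_n}{\partial b},\qquad \widehat f(X,Y)=\sum f_n\,(X+Y)^nR_n\Big(\frac X{X+Y}\Big).$$
Then $\widehat f(z,1-z)=f(z)$, and Pfaff's transformation gives
$$\widehat R_n(X,Y)=\sum_{j=0}^n\binom nj\frac{(b)_n}{(a)_j\,(b)_{n-j}}\,(-X)^j\,Y^{n-j}. \tag{15}$$
Let $dw$ be the probability measure on $[0,1]$ proportional to $y^{a-1}(1-y)^{b-1}dy$. Bailey's formula for the Poisson kernel ([5], see also [2], Lecture 2) states that for $0\le\xi<1$ and $0\le z\le1$
$$\widehat f\big(\xi z,\xi(1-z)\big)=\frac{1-\xi}{(1+\xi)^{a+b}}\,\Theta(\xi),$$
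$$\Theta(\xi)=\sum_{i,j\ge0}\frac{(a+b)_{2i+2j}\,z^i(1-z)^j}{i!\,j!\,(a)_i\,(b)_j}\Big(\frac{\xi}{(1+\xi)^2}\Big)^{i+j}\int_0^1y^i(1-y)^jf(y)\,dw(y). \tag{16}$$
So if $f\ge0$ on $[0,1]$, then $\widehat f\ge0$ on the triangle $X,Y\ge0$, $X+Y\le1$, and $\Theta$ is nonnegative and nondecreasing.

With the notation
$$I_p[g]=\int_0^1\frac{g(\xi)-g(1)}{1-\xi}\,\xi^{p-1}\,d\xi\qquad(p>0)$$
we introduce the operators
$$\mathcal Hf(z)=I_a\big[\widehat f(\xi z,1-z)\big],\qquad \mathcal Vf(z)=I_b\big[\widehat f(z,\xi(1-z))\big],\qquad \mathcal D_pf(z)=I_p\big[\widehat f(\xi z,\xi(1-z))\big],$$
$$\mathcal Lf(z)=I_a\big[f(\xi z)\big],\qquad \mathcal Rf(z)=I_b\big[f(1-\xi(1-z))\big].$$
We have $I_p[\xi^j]=-\frac{d}{dp}\log(p)_j$. Differentiating (15) and (1) therefore gives
$$\partial_a=\mathcal H,\qquad \partial_b=\mathcal V-\mathcal D_b,\qquad \partial_a-\partial_b=\mathcal L .$$
In the same way, the reflection formula $R_n^{a,b}(z)=(-1)^n\frac{(b)_n}{(a)_n}R_n^{b,a}(1-z)$ gives
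$$\partial_b-\partial_a=\mathcal R-\mathcal D_a-\mathcal D_b .$$
For real $\rho$ we thus have two representations of $G=\rho\,\partial_a+\partial_b$:
$$G=(\rho+1)\,\mathcal H-\mathcal L,\qquad\qquad G=(\rho+1)\,\mathcal V+(\rho\,\mathcal D_a-\mathcal D_b)-\rho\,\mathcal R . \tag{17}$$

We say that a linear operator $\mathcal A$ on polynomials satisfies the *minimum principle* if $\mathcal Af(z_0)\ge0$ whenever $f\ge0$ on $[0,1]$ and $f(z_0)=0$ with $z_0\in[0,1]$. By (16), this is true of $\mathcal H,\mathcal V,\mathcal D_p,\mathcal L$ and $\mathcal R$. We put $\kappa=1$ if $\alpha\le\beta$, and
$$\kappa=\int_0^{1/2}t^\beta(1-t)^\alpha\,dt\Big/\int_0^{1/2}t^\alpha(1-t)^\beta\,dt>1\qquad\text{if }\alpha>\beta. \tag{18}$$

**Theorem 3** If $\rho\ge\kappa$, then $G=\rho\,\partial_a+\partial_b$ satisfies the minimum principle. If $\alpha>\beta$ and $\rho<\kappa$, then $Gf(1)<0$ for $f(z)=(1-z)^N$ and all large $N$.

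*Proof:* Let $\mathcal E=\rho\,\mathcal D_a-\mathcal D_b$, and let $f\ge0$ vanish at $z_0$. By (16) with $z=z_0$,
$$\mathcal Ef(z_0)=\int_0^1\frac{\rho\,\xi^{a-1}-\xi^{b-1}}{(1+\xi)^{a+b}}\,\Theta(\xi)\,d\xi . \tag{19}$$
Let $\rho\ge\kappa$. If $a\le b$, the integrand is nonnegative.

If $a>b$, the numerator changes sign once, from negative to positive, at some $\xi_0\in(0,1)$. As $\Theta$ is nondecreasing, (19) is at least $\Theta(\xi_0)$ times
$$\int_0^1\frac{\rho\,\xi^{a-1}-\xi^{b-1}}{(1+\xi)^{a+b}}\,d\xi . \tag{20}$$
The substitution $t=\xi/(1+\xi)$ shows that (20) has the sign of $\rho-\kappa$. So in both cases $\mathcal E$ satisfies the minimum principle.

Now we fix $z_0$. Let $\omega(y)=(y-z_0)^2$ if $0<z_0<1$, let $\omega(y)=y$ if $z_0=0$, and let $\omega(y)=1-y$ if $z_0=1$. The nonnegative polynomials vanishing at $z_0$ are exactly the products $\omega g$ with $g\ge0$ on $[0,1]$.

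For each $\mathcal A\in\{\mathcal H,\mathcal V,\mathcal E,\mathcal L,\mathcal R\}$, the functional $g\mapsto\mathcal A(\omega g)(z_0)$ is positive. By Hausdorff's theorem it is given by a finite nonnegative measure on $[0,1]$. By the definitions of $\mathcal L$ and $\mathcal R$, the measure of $\mathcal L$ is carried by $[0,z_0)$, and that of $\mathcal R$ by $(z_0,1]$.

A finite signed measure on $[0,1]$ is determined by its moments. So the two formulas (17) describe the same signed measure for $G$. By the first formula it is nonnegative on $[z_0,1]$, and by the second it is nonnegative on $[0,z_0]$. This proves the first statement.

At $z_0=1$ the operators $\mathcal V$ and $\mathcal R$ vanish, so that $Gf(1)=\mathcal Ef(1)$. For $f=(1-z)^N$, formula (16) gives
$$\frac{\Theta(\xi)}{\Theta(0)}={}_2F_1\left(\begin{array}{c}\frac{a+b}2,\ \frac{a+b+1}2\\ a+b+N\end{array}\middle|\,\frac{4\xi}{(1+\xi)^2}\right).$$
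This is bounded for $N\ge1$ and decreases to $1$ as $N\to\infty$. Hence $Gf(1)/\Theta(0)$ tends to (20), which is negative if $\alpha>\beta$ and $\rho<\kappa$. $\square$

## 4 Nonnegative Integral Representations

The dual of (11) asks when there are nonnegative measures $\mu_z$ on $[0,1]$, independent of $n$, such that
$$R_n^{c,d}(z)=\int_0^1R_n^{a,b}(y)\,d\mu_z(y)\qquad(n\in\mathbb N_0,\ 0\le z\le1). \tag{21}$$
Three cases are classical (see [3] and [2], Lecture 3); here $t>0$.

- Bateman's integral gives (21) for $(\gamma,\delta)=(\alpha+t,\beta-t)$.
- Askey and Fitch used the positivity of the Poisson kernel to obtain it for $(\gamma,\delta)=(\alpha+t,\beta)$.
- For $\alpha=\beta$, the Feldheim–Vilenkin integral leads to it for $(\gamma,\delta)=(\alpha+t,\beta+t)$.

The operators $\mathcal L$ and $\mathcal H$ are the infinitesimal forms of the first two results. Sufficiency in the next theorem is therefore known for $\delta\le\beta$ and for $\alpha=\beta$. We know of no earlier proof of the diagonal case for $\alpha<\beta$, or of part (c).

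**Theorem 4**

**(a)** The representation (21) requires
$$\gamma-\alpha\ge|\delta-\beta| .$$

**(b)** If $\alpha\le\beta$, or if $\delta\le\beta$, this condition is also sufficient.

**(c)** Let $\alpha>\beta$ and $(\gamma,\delta)=(\alpha+\rho t,\beta+t)$, with $\kappa$ as in (18). If $\rho>\kappa$, then (21) exists for all small $t>0$. If $\rho<\kappa$, then it fails for all small $t>0$.

*Proof:* Let $\Pi$ be the linear map $R_n^{a,b}\mapsto R_n^{c,d}$. By Hausdorff's theorem, (21) exists if and only if $\Pi$ preserves nonnegativity on $[0,1]$.

(a) Write $z^2=f_0+f_1R_1^{a,b}+f_2R_2^{a,b}$, where $f_2>0$. We have $R_n^{a,b}(0)=1$ and $(R_n^{a,b})'(0)=-n(n+a+b-1)/a$. It follows that
$$\Pi[z^2](0)=0,\qquad \Pi[z^2]'(0)=\frac{2f_2\,(r-s)}{c\,(a+b)} .$$
Hence $r\ge s$.

Next write $z^N=\sum f_nR_n^{a,b}$. By (10), $f_n$ has the sign $(-1)^n$ for $n\le N$. So the numbers $\pi_n=f_nR_n^{a,b}(1)$ are nonnegative, and their sum is $1$. For fixed $n$ they tend to $0$ as $N\to\infty$, because $\int y^Ndw\to0$. Now
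$$\Pi[z^N](1)=\sum_n\pi_n\,\frac{(a)_n\,(d)_n}{(b)_n\,(c)_n},$$
and the quotient is asymptotic to a positive multiple of $n^{-r-s}$. If $r+s<0$, the sum therefore tends to infinity. But $z^N\le1$ implies $\Pi[z^N]\le1$. Hence $r+s\ge0$.

(b) We move the parameters along a line segment $(a_t,b_t)$. Suppose that at every point the derivative $G_t$ in the direction of motion satisfies the minimum principle. We show that nonnegativity is then preserved.

Let $f=\sum f_nR_n^{a_0,b_0}\ge0$, let $\varepsilon>0$, and put
$$g_t=\sum f_nR_n^{a_t,b_t}+\varepsilon(1+t).$$
Since $G_t1=0$, we have $\partial_tg_t=G_tg_t+\varepsilon$. Suppose that $g_t$ acquires a zero $z_0\in[0,1]$ at a first time $t>0$. Then $\partial_tg_t(z_0)\le0$, whereas the minimum principle gives $\partial_tg_t(z_0)\ge\varepsilon$. So $g_t$ stays positive, and we let $\varepsilon\to0$.

This argument applies to the direction $(1,0)$, where $G_t=\mathcal H$, and to the direction $(1,-1)$, where $G_t=\mathcal L$. If $\alpha\le\beta$, then by Theorem 3 it also applies along the whole ray with direction $(1,1)$. We first move in the direction $(1,-1)$ or $(1,1)$ until the second parameter equals $\delta$. Then we increase the first parameter to $\gamma$.

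(c) If $\rho>\kappa$, then by continuity this inequality persists on an initial segment of the ray, and the argument of (b) applies. If $\rho<\kappa$, we take $f$ from the second statement of Theorem 3. Then $\Pi f(1)=t\,Gf(1)+O(t^2)<0$ for small $t>0$. $\square$

## 5 Conclusion

The results can be summarized as follows.

1. **Connection coefficients, $\beta-\delta\in\mathbb N_0$ or $\delta>\beta$**: the elementary inequalities of Theorem 2 (a), (b).
2. **Connection coefficients, all other parameters**: two linear inequalities and the sign of one explicitly located coefficient or of its limit, by Theorem 2 (c). This completes the solution of the Askey–Gasper problem.
3. **Integral representations, $\alpha\le\beta$ or $\delta\le\beta$**: exactly the region $\gamma-\alpha\ge|\delta-\beta|$, by Theorem 4 (a), (b).
4. **Integral representations, $\alpha>\beta$ and $\delta>\beta$**: a necessary condition and the exact initial slope (18) of the boundary, by Theorem 4 (a), (c). We have not determined the whole boundary in this case.
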